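\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CalA}{\mathcal{A}}
\newcommand{\CalL}{\mathcal{L}}
\newcommand{\CalP}{\mathcal{P}}
\newcommand{\CalT}{\mathcal{T}}
\newcommand{\del}{\partial}
\newcommand{\Eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Macroscopic limits for E. coli chemotaxis]{A short proof of the macroscopic limits of a pathway-based kinetic model for E.~coli chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The drift of an E.~coli population is determined by the signalling pathway inside each cell. For a pathway-based kinetic model in an exponential environment, Sun and Tang obtained transport and Keller--Segel limits according to the size of the chemical gradient. We give a short, self-contained proof of these limits and of the underlying well-posedness. Gradients of order one are handled by looking at cells that reverse direction once, and small gradients by one explicit test function. The convergence holds at every positive time, under weaker assumptions on the data. The proof also corrects the coefficients of the small-gradient limits.
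\end{abstract}

\maketitle

\section{Introduction}

An E.~coli cell swims along straight runs, which are interrupted by random tumbles. The tumbling rate is set by the activity of its receptors. The activity reacts quickly to an attractant and is restored by methylation. In a shallow gradient it stays near its preferred value, while in a steep one it spreads over a wide range. A population-level model has to account for both situations.

Macroscopic equations were derived from kinetic models with an internal state by moment closure in \cite{EO,SWOT,STY}. For shallow gradients and nearly adapted cells, Rousset and Samaey \cite{RS} proved a pathwise diffusion limit by expanding the jump times, comparing with a random walk and changing time. Sun and Tang \cite{ST} treated large and small gradients in an exponential environment, and theirs is the result considered here. Further scalings, with linear adaptation and continuous velocities, are studied in \cite{PSTY}.

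The model of \cite{ST} describes the density $p(t,x,v,m)$ of cells with position $x\in\R$, velocity $v\in\VV=\{-v_0,v_0\}$ and methylation level $m$:
\begin{equation}\label{eq:p}
 \del_t p+v\del_x p+\del_m\big(k_R(1-2a)p\big)=Z(a)\CalL p,
 \qquad \CalL p(v)=\tfrac12\big(p(-v)-p(v)\big).
\end{equation}
The receptor activity $a\in(0,1)$ and the tumbling frequency $Z$ are given by
\[
 a=\big(1+e^{-N\alpha_0(m-M(x))}\big)^{-1},\qquad
 \del_xM=G/\alpha_0,\qquad
 Z(a)=z_0+\tau_0^{-1}(2a)^H .
\]
The constant $G$ is the gradient of the logarithm of the attractant concentration. All other parameters are positive.

The proof in \cite{ST} rests on a classification of the stationary measures in three ranges of $G$, and on their asymptotics at the ends of the support. It continues with a separate a priori bound in each regime, density arguments and extraction of subsequences. Our proof uses none of these steps. We write the solution as an explicit positive series, which settles well-posedness, and then follow a single cell. When $G$ is of order one, one weight function confines the cell for every $G>0$. The one-tumble term of the series shows that any two solutions overlap, so it is enough to exhibit one stationary state. When $G$ is small, one test function reduces each Fourier mode to a scalar linear ODE.

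These tools have a long history. The overlap argument is that of Doeblin and Harris, see \cite{HM}, and we prove the few lines of it that we need. Evans and Yolda\c{s} \cite{EY} applied it to run-and-tumble equations without an internal state, and they also construct solutions from a Poisson clock. Exponential weights with a velocity-dependent correction appear in \cite{MW,EY}, and related telegraph processes are studied in \cite{FGM}. Producing a density by varying a switching time is standard for switched flows \cite{BH}. Our test function is a perturbed test function in the sense of \cite{PSV}, and it modifies the multiplier $v/Z(a)$ of \cite{ST}. No result of these papers is assumed. Beyond elementary facts on measures, ODEs and Poisson processes, we use only L\'evy's continuity theorem.

The paper is arranged as follows. Section~\ref{sec:limits} introduces the scaling, the leading-order distribution and the main theorem. Section~\ref{sec:compare} compares the statements with those of \cite{ST} and explains which constants have to be corrected. Well-posedness and convergence are proved in Section~\ref{sec:proof}, and Section~\ref{sec:end} concludes.

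\section{Scaling and Asymptotics}\label{sec:limits}

We first rewrite \eqref{eq:p} in the variables
\[
 s=\frac{v}{v_0}\in\{\pm1\},\qquad y=N\alpha_0(m-M)=\ln\frac{a}{1-a}\in\R .
\]
Set
\[
 k=N\alpha_0k_R,\qquad g=\frac{v_0G}{\alpha_0k_R},\qquad
 h(y)=2a-1=\tanh\frac y2,\qquad \lambda(y)=Z(a).
\]
Then $kg=Nv_0G$. The function $\lambda$ is smooth, $z_0\le\lambda\le\Lambda:=\sup Z$, and $\lambda'(y)\to0$ as $|y|\to\infty$. We write $\lambda_0=\lambda(0)=Z(1/2)$ and $\lambda_1=\lambda'(0)=Z'(1/2)/4$.

Let $0\le\mu\le1$ and $G=\Eps^\mu G_\mu$ with $G_\mu$ fixed. By reflection we may take $G_\mu\ge0$. The scaled equations of \cite{ST} are
\begin{equation}\label{eq:f}
 \Eps^{1+\mu}\del_tf_\Eps+\Eps v\del_xf_\Eps+\del_y(bf_\Eps)=\lambda\CalL f_\Eps,
 \qquad b(s,y)=-k\big(h(y)+gs\big).
\end{equation}
Here $f_\Eps(t)$ is a probability measure, which we express in $y$ or in $a$ as convenient. In the variable $a$ it is the measure $q_\Eps/(N\alpha_0a(1-a))$ of \cite{ST}. Its marginal in $x$ is $\rho_\Eps$, and its marginal in $(s,y)$ is $\langle f_\Eps\rangle_x$. Weak convergence is tested against bounded continuous functions, and $\|\cdot\|$ is the total variation norm.

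The adjoint of $f\mapsto\lambda\CalL f-\del_y(bf)$ is $\CalA=b\,\del_y+\lambda\CalL$. For functions $\phi$ and $w$ of $y$ alone,
\begin{equation}\label{eq:A}
 \CalA(\phi+sw)=-k(h+gs)\phi'-\lambda sw-k(g+sh)w'.
\end{equation}

The following stationary state is the one found in \cite{ST}; see also \cite{FGR} for such formulas.

\begin{prop}\label{prop:Q}
Let $g>0$. On the interval $I=\{y:|h(y)|<g\}$ define
\begin{equation}\label{eq:Q}
 W(y)=\exp\Big(-\int_0^y\frac{\lambda h}{k(g^2-h^2)}\dd y'\Big),
 \qquad Q(s,y)=\frac{c_0W(y)}{g+sh(y)},
\end{equation}
and let $W=Q=0$ outside $I$. For a suitable $c_0>0$, $Q$ is a probability density on $\{\pm1\}\times\R$, and $\del_y(bQ)=\lambda\CalL Q$ in the sense of distributions.
\end{prop}

We postpone the verification until the limits have been stated.

\subsection{The asymptotic limits}
Each limit is described by a probability measure $Q$, a drift $\kappa$ and a diffusion coefficient $D$.

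\subsection*{Case I: $\mu=0$ and $g>0$}
The measure $Q$ is given by \eqref{eq:Q}, and
\[
 \kappa=\int v\dd Q,\qquad D=0 .
\]

\subsection*{Case II: $0<\mu\le1$}
The measure $Q$ is uniform in $s$ and concentrated at $y=0$, that is, at $a=1/2$. With $D_0=v_0^2/\lambda_0$,
\begin{equation}\label{eq:kappa}
 \kappa=\frac{Nv_0^2G_\mu\lambda_1}{\lambda_0(\lambda_0+k/2)},
 \qquad
 D=\begin{cases}0,&0<\mu<1,\\ D_0,&\mu=1.\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
In either case, let $f_\Eps$ solve \eqref{eq:f}. Suppose that the initial data are probability measures whose marginals in $a$ are tight in $(0,1)$. Then the following hold for every $t>0$ as $\Eps\to0$.
\begin{itemize}
\item[(a)] $\langle f_\Eps(t)\rangle_x\to Q$ weakly.
\item[(b)] If $\rho_\Eps(0)\to\rho^{in}$ weakly, then $f_\Eps(t)\to\rho_0(t)\otimes Q$ weakly, where
\begin{equation}\label{eq:macro}
 \del_t\rho_0+\del_x(\kappa\rho_0)=D\,\del_x^2\rho_0,\qquad\rho_0(0)=\rho^{in}.
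\end{equation}
\end{itemize}
\end{thm}

Explicitly, $\rho_0(t)$ is the convolution of $\rho^{in}$ with the normal law of mean $\kappa t$ and variance $2Dt$, which is a point mass if $D=0$. The limits of $q_\Eps$ follow on multiplying by $N\alpha_0a(1-a)$. Convergence as measures in $(t,x,v,a)$ follows by dominated convergence.

\subsection{The leading-order distribution}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
The integrand in \eqref{eq:Q} has the sign of $y'$, and the integral diverges at both ends of $I$. Indeed, $g^2-h^2$ has simple zeros there if $g<1$, while $I=\R$ and the integrand has modulus at least $z_0|h|/(kg^2)$ if $g\ge1$. Thus $W$ rises from $0$ to $1$ and falls back to $0$. It is absolutely continuous on $\R$, with $\int|W'|=2$. On $I\setminus\{0\}$,
\[
 Q(1,y)+Q(-1,y)=\frac{2c_0gW}{g^2-h^2}=\frac{2c_0gk\,|W'|}{\lambda|h|}.
\]
The middle expression is bounded near $0$ and the last is integrable away from $0$, so $Q$ can be normalized. Finally $bQ=-c_0ksW$ on $\R$. Hence $\del_y(bQ)$ and $\lambda\CalL Q$ both equal $c_0s\lambda hW/(g^2-h^2)$ on $I$ and vanish elsewhere.
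\end{proof}

\section{Comparison with the Original Statements}\label{sec:compare}

All references to \cite{ST} concern the arXiv version of May 2016.

\begin{itemize}
\item \emph{The assumptions.} Propositions 4.2--4.4 of \cite{ST} assume either that $\langle f_\Eps(0)\rangle_x\le\beta_0Q$, or a uniform bound on the integral of a weight that blows up at $a=0,1$. Each condition implies the tightness in Theorem~\ref{thm:main}. The convergence of $\rho_\Eps(0)$, which identifies $\rho_0$, is left implicit there.

\item \emph{Case I.} Propositions 4.2 and 4.3 of \cite{ST} are part (a) for $g>1$ and for $0<g<1$. Part (b) is derived there formally, and $g=1$ is not treated.

\item \emph{Case II.} Proposition 4.4 of \cite{ST} is part (b), except that its coefficients are not correct as printed. The diffusion term has the backward sign. After restoring the factor $1/\alpha_0$ that is absorbed there into $G_\mu$, the printed drift is $\kappa_3=-Nv_0^2G_\mu\lambda_1/\lambda_0^2$. The true drift is
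\[
 \kappa=-\frac{\lambda_0}{\lambda_0+k/2}\,\kappa_3 .
\]
The two signs come from a lost minus sign in $\CalL v=-v$. The extra factor comes from a term that is discarded in \cite{ST} but does not vanish, see Remark~\ref{rmk:gap}. This is the adaptation factor known from \cite{EO,RS}. It is close to $1$ when adaptation is slow compared with tumbling.

\item \emph{Well-posedness.} The Duhamel formula that defines solutions in \cite{ST} omits the factor $Z$, and Theorem 4.1 there has the stability exponent $\Lip(E)+2$. Theorem~\ref{thm:wp} below contains that statement as the case $Z\equiv1$. When $Z$ is retained the exponent has to depend on it, see Remark~\ref{rmk:Z}.
\end{itemize}

\section{Rigorous Derivation}\label{sec:proof}

\subsection{Well-posedness}
By rescaling $t$ and $x$ we may take $\Eps=1$. Give $\X=\R\times\VV\times(0,1)$ the Euclidean distance. The characteristic field
\[
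 E(x,v,a)=\big(v,\;0,\;ka(1-a)(1-2a-gs)\big)
\]
is bounded and Lipschitz, and its flow preserves $\X$. Let $(\CalT_t)_{t\in\R}$ be the push-forward by this flow. A \emph{solution} is a weakly continuous family of finite measures, locally bounded in norm, such that
\begin{equation}\label{eq:duhamel}
 f(t)=\CalT_tf^{in}+\int_0^t\CalT_{t-r}\,Z\CalL f(r)\dd r .
\end{equation}
We write $\CalP_1(\X)$ for the probability measures with a finite first moment, with the distance $W_1(f,\tilde f)=\sup_{\Lip(\phi)\le1}\int\phi\dd(f-\tilde f)$.

\begin{thm}\label{thm:wp}
Let $Z$ be continuous with $0<Z\le\Lambda$.
\begin{itemize}
\item[(a)] Every probability measure $f^{in}$ gives a unique solution on $[0,\infty)$, and each $f(t)$ is a probability measure. If $f^{in}\in\CalP_1(\X)$, then $f\in C([0,\infty);\CalP_1(\X))$.
\item[(b)] If $Z$ is Lipschitz, as it is for $H\ge1$, then solutions in $\CalP_1(\X)$ satisfy
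\[
 W_1\big(f(t),\tilde f(t)\big)\le e^{(\Lip(E)+v_0\Lip(Z))t}\,W_1(f^{in},\tilde f^{in}).
\]
\end{itemize}
\end{thm}

\begin{proof}
(a) The operator $K=\mathrm{Id}+\Lambda^{-1}Z\CalL$ reverses the velocity with probability $Z/(2\Lambda)$, so it preserves probability measures. Apply $\CalT_{-t}$ to \eqref{eq:duhamel} and use the integrating factor $e^{\Lambda t}$. This gives the equivalent equation
\[
 e^{\Lambda t}f(t)=\CalT_tf^{in}+\Lambda\int_0^t\CalT_{t-r}K\,e^{\Lambda r}f(r)\dd r .
\]
After $n$ iterations the remainder has norm $O((\Lambda t)^n/n!)$. Hence the one and only solution is
\begin{equation}\label{eq:series}
 f(t)=e^{-\Lambda t}\sum_{n\ge0}\Lambda^n\int_{0<t_1<\dots<t_n<t}
 \CalT_{t-t_n}K\cdots\CalT_{t_2-t_1}K\,\CalT_{t_1}f^{in}\dd t_1\cdots\dd t_n .
\end{equation}
This is the law of the state $U_t$ of a cell that follows the flow and undergoes $K$ at the times of a Poisson process of rate $\Lambda$. The bound $\EE|U_t-U_r|\le(\sup|E|+2v_0\Lambda)|t-r|$ gives the continuity and the first moment.

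(b) Let $\Lip(\phi)\le1$, and let $\bar\phi$ be the average of $\phi$ in $v$. Then $\Lip(\bar\phi)\le1$ and $|\phi-\bar\phi|\le v_0$. So $K^*\phi=(1-Z/\Lambda)\phi+(Z/\Lambda)\bar\phi$ has Lipschitz constant at most $1+v_0\Lip(Z)/\Lambda$, and $K$ expands $W_1$ by at most this factor. By Gronwall's inequality, $\CalT_t$ expands $W_1$ by at most $e^{t\Lip(E)}$. Insert both bounds in \eqref{eq:series} and sum.
\end{proof}

\begin{rmk}\label{rmk:Z}
Replace $Z$ by $Z/t$ and let $t\to0$. The mean velocity at time $t$ of a cell started at $(0,v_0,a)$ tends to $v_0e^{-Z(a)}$. An exponent independent of $Z$ in (b) would thus force $v_0|e^{-Z(a)}-e^{-Z(a')}|\le|a-a'|$, which fails for nonconstant $Z$ and large $v_0$.
\end{rmk}

\subsection{Asymptotics}
We return to the scaled equation. Start one cell at $x=0$ in a state $u=(s,y)$ of the set $B_R=\{\pm1\}\times[-R,R]$. Let $x_t$ be its position, $u_t=(s_t,y_t)$ its state and $v_t=v_0s_t$. Testing \eqref{eq:duhamel} and differentiating gives
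\begin{equation}\label{eq:weak}
 \Eps^{1+\mu}\frac{\mathrm d}{\mathrm dt}\EE\,\varphi(x_t,u_t)
 =\EE\big[(\Eps v\del_x\varphi+\CalA\varphi)(x_t,u_t)\big].
\end{equation}
This holds for every $C^1$ function $\varphi$, because $x_t$ and $y_t$ move at bounded speed.

It suffices to prove that
\begin{equation}\label{eq:goal}
 \EE\big[e^{i\xi x_t}\psi(u_t)\big]\longrightarrow e^{(i\kappa\xi-D\xi^2)t}\int\psi\dd Q
 \qquad\text{uniformly for }u\in B_R,
\end{equation}
for all $t,R>0$, $\xi\in\R$ and bounded Lipschitz $\psi$. To see this, call the left side $\Gamma_\Eps(u)$. By linearity and translation invariance,
\[
 \int e^{i\xi x}\psi(u)\dd f_\Eps(t)=\int e^{i\xi x}\,\Gamma_\Eps(u)\dd f_\Eps(0).
\]
Since $\Gamma_\Eps$ is uniformly bounded and the data are tight in $u$, we may replace $\Gamma_\Eps$ by its limit at the cost of $o(1)$. Taking for $\psi$ the plane waves in $(s,y)$, we find that the characteristic function of $f_\Eps(t)$ tends pointwise to that of $\rho_0(t)\otimes Q$. By L\'evy's theorem, this implies weak convergence, which is Theorem~\ref{thm:main}(b). Part (a) is the case $\xi=0$.

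\subsubsection{\bf Case I: $\mu=0$ and $g>0$}
The state $u_t$ is a Markov process on its own. Its law is $P_{t/\Eps}\delta_u$, where the semigroup $P_\tau$ is given by \eqref{eq:series} with $x$ deleted. Testing the equation of Proposition~\ref{prop:Q} with functions transported by the flow gives $\frac{\mathrm d}{\mathrm dr}\CalT_rQ=-\CalT_r\lambda\CalL Q$. So $Q$ is a constant solution of \eqref{eq:duhamel}, and by uniqueness $P_\tau Q=Q$.

\begin{lem}\label{lem:tight}
For every $R$, the family $\{P_\tau\delta_u:\tau\ge0,\ u\in B_R\}$ is tight.
\end{lem}

\begin{proof}
Let $V=\phi+sw$, where
\[
 \phi=\cosh\theta y,\qquad w=-\frac{kg\,\phi'}{\lambda},\qquad\theta=\frac{z_0}{2kg(1+g)} .
\]
Then $|w|\le\phi/2$. As $|y|\to\infty$ we have $h\phi'=(\theta+o(1))\phi$ and, since $\lambda'\to0$, also $(1+g)|w'|\le(\theta/2+o(1))\phi$. By \eqref{eq:A},
\[
 \CalA V=-kh\phi'-k(g+sh)w'\le\big(-k\theta/2+o(1)\big)\phi .
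\]
Hence $\CalA V\le C-cV$ everywhere, for some $c,C>0$. Now \eqref{eq:weak} gives $\int V\dd P_\tau\delta_u\le V(u)+C/c$ for all $\tau$, and $V\ge\frac12\cosh\theta y$.
\end{proof}

\begin{lem}\label{lem:overlap}
For every $R$ there are $T>0$ and a nonzero measure $\nu\ge0$ such that $P_T\delta_u\ge\nu$ for all $u\in B_R$.
\end{lem}

\begin{proof}
At $\tau=1$ the cell is in $B_{R+k(1+g)}$, and it has $s=1$ with probability at least $e^{-\Lambda}\min(1,z_0/2)$, by the terms $n=0,1$ of \eqref{eq:series}. After enlarging $R$, it is therefore enough to consider $u=(1,y)$.

Let $\Phi^\pm_\tau$ be the flow of $\dot y=b(\pm1,y)$, and fix $\ell>0$ with $h(\ell)<g$. The flow $\Phi^+$ moves to the left on $[-\ell,\infty)$ and $\Phi^-$ moves to the right on $(-\infty,\ell]$, both at speed at least $k(g-h(\ell))$. So there is $T$ such that $\Phi_T^+(y)\le-\ell$ and $\Phi_T^-(y)\ge\ell$ whenever $|y|\le R$.

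A cell that reverses once, at time $r\in[0,T]$, ends at $Y(r)=\Phi^-_{T-r}(\Phi_r^+(y))$. We have $Y(0)\ge\ell$ and $Y(T)\le-\ell$. Since $b(1,\cdot)-b(-1,\cdot)=-2kg$ and $\del_yb\le0$,
\[
 Y'(r)=-2kg\,(\del_y\Phi^-_{T-r})\big(\Phi_r^+(y)\big)\in[-2kg,0).
\]
Keeping only the term $n=1$ of \eqref{eq:series} and changing variables from $r$ to $Y$, we obtain
\[
 P_T\delta_u\ge\frac{z_0}2e^{-\Lambda T}\int_0^T\delta_{(-1,Y(r))}\dd r
 \ge\frac{z_0e^{-\Lambda T}}{4kg}\;\delta_{-1}\otimes\mathbf 1_{[-\ell,\ell]}\dd Y .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:mix}
As $\tau\to\infty$, the distance $d(\tau,u)=\frac12\|P_\tau\delta_u-Q\|$ tends to $0$ uniformly on every $B_R$.
\end{prop}

\begin{proof}
Given $\eta>0$, choose $R'$ so that $Q$ and all the measures of Lemma~\ref{lem:tight} have mass at most $\eta$ outside $B_{R'}$. Take $T$ and $\nu$ from Lemma~\ref{lem:overlap} for $R'$, and set $\gamma=\|\nu\|\in(0,1]$.

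The positive and negative parts $\sigma_\pm$ of $P_\tau\delta_u-Q$ both have mass $d=d(\tau,u)$. They are dominated by $P_\tau\delta_u$ and $Q$ respectively, so $\sigma_\pm(B_{R'})\ge d-\eta$. Thus the measures $P_T\sigma_\pm-(d-\eta)\nu$ are nonnegative, with mass $d-\gamma(d-\eta)$. Their difference is $P_{\tau+T}\delta_u-Q$, and therefore
\[
 d(\tau+T,u)-\eta\le(1-\gamma)\big(d(\tau,u)-\eta\big).
\]
By iteration, $d(\tau,u)\le\eta+(1-\gamma)^n$ for $\tau\ge nT$ and $u\in B_R$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} in Case I]
We have $x_t-\kappa t=\int_0^t(v_r-\kappa)\dd r$ and $|v_r-\kappa|\le2v_0$. For $r<r'$, the conditional mean of $v_{r'}-\kappa$ given $u_r$ has modulus at most $2v_0\,d((r'-r)/\Eps,u_r)$. Hence
\[
 \EE(x_t-\kappa t)^2\le8v_0^2\int_0^t\!\!\int_r^t\EE\,d\Big(\frac{r'-r}{\Eps},u_r\Big)\dd r'\dd r .
\]
The integrand is at most $1$. By Lemma~\ref{lem:tight} and Proposition~\ref{prop:mix}, it tends to $0$ uniformly for $u\in B_R$. So we may replace $e^{i\xi x_t}$ by $e^{i\xi\kappa t}$ in \eqref{eq:goal}, and what remains follows from Proposition~\ref{prop:mix}.
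\end{proof}

\subsubsection{\bf Case II: $0<\mu\le1$}
Here $g=O(\Eps^\mu)$. Constants may depend on $R$, $t$, $\xi$ and $\psi$, but not on $\Eps$ or on $u\in B_R$.

\begin{proof}[Proof of \eqref{eq:goal} in Case II]
Take $\Eps$ so small that $g<h(R)$. Then $y_r$ stays in $[-R,R]$, where $k|h(y)|\ge c|y|$ for some $c>0$. Along every path, $\Eps^{1+\mu}\frac{\mathrm d}{\mathrm dr}|y_r|\le kg-c|y_r|$ for almost every $r$. Since $\mu\le1$, it follows that
\begin{equation}\label{eq:y}
 |y_r|\le C\Eps^\mu+Re^{-cr/\Eps^{1+\mu}},\qquad\int_0^ty_r^2\dd r\le C\Eps^{2\mu}.
\end{equation}

For an affine function $w=w_0+w_1y$, formula \eqref{eq:A} and Taylor's formula give
\[
 s+\CalA(sw)=-kgw_1+s(1-\lambda_0w_0)-sy\big(\lambda_1w_0+(\lambda_0+k/2)w_1\big)+O(y^2).
\]
We remove the two middle terms by choosing
\[
 w_0=\frac1{\lambda_0},\qquad w_1=-\frac{\lambda_1}{\lambda_0(\lambda_0+k/2)} .
\]
In view of \eqref{eq:kappa} and $kg=\Eps^\mu Nv_0G_\mu$, this yields
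\begin{equation}\label{eq:corr}
 v+\CalA(vw)=\Eps^\mu\kappa+O(y^2),\qquad v_0^2w=D_0+O(|y|).
\end{equation}

Apply \eqref{eq:weak} to $\varphi=e^{i\xi x}(1+i\Eps\xi vw)$. The function $F(r)=\EE\,\varphi(x_r,u_r)$ equals $\EE\,e^{i\xi x_r}+O(\Eps)$, and
\begin{align*}
 F'(r)&=\EE\Big[e^{i\xi x_r}\Big(i\xi\Eps^{-\mu}\big(v+\CalA(vw)\big)-\Eps^{1-\mu}\xi^2v_0^2w\Big)(u_r)\Big]\\
 &=\big(i\kappa\xi-\Eps^{1-\mu}D_0\xi^2\big)F(r)+O\big(\Eps^\mu+\Eps^{-\mu}\EE\,y_r^2\big).
\end{align*}
The second line uses \eqref{eq:corr} and $|y|\le\Eps^\mu+\Eps^{-\mu}y^2$. By \eqref{eq:y}, the error has integral $O(\Eps^\mu)$ over $[0,t]$. Solving the ODE with $F(0)=1+O(\Eps)$, we find
\begin{equation}\label{eq:char}
 \EE\,e^{i\xi x_t}=e^{(i\kappa\xi-\Eps^{1-\mu}D_0\xi^2)t}+O(\Eps^\mu).
\end{equation}

It remains to include $\psi$. By \eqref{eq:weak} and \eqref{eq:y}, the function $j(r)=\EE[s_re^{i\xi x_r}]$ satisfies $\Eps^{1+\mu}j'=-\lambda_0j+O(\Eps^\mu)$ on $[t/2,t]$. Since $|j|\le1$, we get $j(t)=O(\Eps^\mu)$. Now $\psi(s,y)=\int\psi\dd Q+\psi_1s+O(|y|)$ for a constant $\psi_1$, and $\Eps^{1-\mu}D_0\to D$. So \eqref{eq:goal} follows from \eqref{eq:y} and \eqref{eq:char}.
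\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}\label{rmk:gap}
The proof of Proposition 4.4 in \cite{ST} relies on the claim that $\Eps^{-\mu}\int_0^t\EE|h(y_r)|\dd r\to0$, up to a weight that is bounded below on $B_R$. This fails when $G_\mu>0$. Indeed $\CalA(sy)=-kg+O(|h|)$ on $B_R$, so \eqref{eq:weak} gives
\[
 Nv_0G_\mu\,t\le C\Eps^{-\mu}\int_0^t\EE|h(y_r)|\dd r+2R\Eps .
\]
The term discarded on the basis of that claim corresponds to $-kshw'$ in \eqref{eq:A}. It produces the $k/2$ in \eqref{eq:kappa}.
\end{rmk}

\section{Conclusion}\label{sec:end}

The macroscopic limits of the pathway-based model can be read off from the motion of one cell. In a gradient of order one the cell forgets its initial state, and the population travels at the mean velocity of the stationary distribution. The threshold $g=1$ changes the support of this distribution but plays no part in the proof of convergence. In a small gradient the activity stays close to $1/2$, and the single formula \eqref{eq:char} contains both the transport and the Keller--Segel limit. The argument uses the fact that the internal dynamics do not depend on the position, so gradients that vary in space or time are not covered.

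\end{document}
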